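\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dir}{dir}
\newcommand{\pth}[1]{\langle #1\rangle}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1}\quad #2\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{Plane Spanning Paths with Angles of at Most $2\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane straight-line path is \emph{$\varphi$-open} if the larger of the two angles at each inner vertex is at least $\varphi$. Aichholzer et al.\ proved that every finite planar point set in general position has a $\frac{5\pi}{4}$-open spanning path, and they conjectured that $\frac{3\pi}{2}$ can be achieved. We raise the bound to $\frac{4\pi}{3}$. The path can be required to start at any given vertex of the convex hull, or with any given edge of the convex hull in one of its two orientations. For a given hull edge, we show that $\frac{4\pi}{3}$ is optimal. The conjecture itself remains open.
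\end{abstract}

\section{Introduction}

Any finite set of points in general position in the plane can be joined by a path without crossings, but such a path may be almost straight at many of its vertices. We ask how sharply it can be made to turn. More precisely, we look for the smallest $\theta$ such that every point set has a plane spanning path in which any two consecutive edges enclose an angle of at most $\theta$. The known bounds are $\frac{\pi}{2}\le\theta\le\frac{3\pi}{4}$. We prove that $\theta\le\frac{2\pi}{3}$, and we determine the exact answer for paths that must begin with a given edge of the convex hull.

\paragraph{Background.}
The question is due to Aichholzer, Hackl, Hoffmann, Huemer, P\'or, Santos, Speckmann, and Vogtenhuber~\cite{AHH}, who introduced \emph{openness} as a quantitative form of the pointedness of pseudo-triangulations. They found the exact openness of triangulations, of spanning trees, and of spanning trees of maximum degree three. For spanning paths they proved an upper bound of $\frac{3\pi}{2}$ and matched it for points in convex position. For general point sets they obtained $\frac{5\pi}{4}$, and they conjectured that $\frac{3\pi}{2}$ is the true value. This is the only class that their paper leaves unresolved, and we know of no later improvement; see also the account in~\cite{B}.

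\paragraph{Related Work.}
Much more is known when edges may cross. Fekete and Woeginger~\cite{FW} showed that every point set then has a spanning path with all angles at most $\frac{\pi}{2}$. For an even number $n\ge4$ of points, Dumitrescu, Pach, and T\'oth~\cite{DPT} constructed a spanning cycle with all angles at most $\frac{2\pi}{3}$, and Biniaz~\cite{B} reduced this to $\frac{\pi}{2}$ for even $n\ge 20$. All these paths and cycles may intersect themselves, so the results give no bound for our problem. The opposite goal of avoiding small angles is studied in~\cite{BPV}.

For plane paths that must contain a given \emph{interior} edge, examples with openness at most $\frac{4\pi}{3}+\varepsilon$ are reported in~\cite{AHH} and credited there to~\cite{V}. Our upper bounds have the same value, but they concern paths that start on the convex hull.

\paragraph{Definitions and Notation.}
All point sets are finite and in general position, meaning that no three points are collinear. We write $\CH(S)$ for the convex hull of $S$. If $|S|=2$, we regard $\CH(S)$ as a polygon with a single edge. The angle $\angle xyz\in[0,\pi]$ is the unoriented angle at $y$.

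The \emph{angles} of a straight-line path $\pth{p_1,\dots,p_n}$ are the angles $\angle p_{i-1}p_ip_{i+1}$ for $1<i<n$. The path is \emph{plane} if its edges meet only in common endpoints. For $\varphi\ge\pi$, a plane path is \emph{$\varphi$-open} if all its angles are at most $2\pi-\varphi$. The \emph{openness of spanning paths} is the supremum of all $\varphi$ such that every point set has a $\varphi$-open spanning path.

Let $x\notin\CH(R)$. A vertex $v$ of $\CH(R)$ is \emph{visible} from $x$ if the segment $xv$ meets $\CH(R)$ only in $v$. An edge of $\CH(R)$ is \emph{visible} from $x$ if the line through it bounds a closed half-plane that contains $R$ but not $x$. Both endpoints of a visible edge are visible.

\paragraph{Results.}
In Section~\ref{sec:lower} we construct a $\frac{4\pi}{3}$-open spanning path on every point set. The path can start at a given hull vertex and continue to a vertex visible from it, or it can start with a given hull edge. In Section~\ref{sec:upper} we show that both of these statements are best possible. Table~\ref{tab:results} compares the bounds.

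The simultaneous induction on hull vertices and hull edges is taken from \cite[Section~4.2]{AHH}, and our step for hull vertices is essentially the one given there. The improvement comes from a new step for hull edges. In its last case the path passes over an unvisited point and returns to it, and the side on which it passes is chosen only after the rest of the path is known.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}\hline
Prescribed start & None & Hull vertex & \shortstack{\rule{0pt}{11pt}Hull vertex,\\ visible successor} & Hull edge\\\hline
Lower bound in~\cite{AHH} & $\frac{5\pi}{4}$ & $\frac{5\pi}{4}$ & -- & $\frac{5\pi}{4}$\\\hline
New lower bound & $\frac{4\pi}{3}$ & $\frac{4\pi}{3}$ & $\frac{4\pi}{3}$ & $\frac{4\pi}{3}$\\\hline
Upper bound & $\frac{3\pi}{2}$ \cite{AHH} & $\frac{3\pi}{2}$ \cite{AHH} & $\frac{4\pi}{3}$ (new) & $\frac{4\pi}{3}$ (new)\\\hline
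\end{tabular}
\caption{Openness of spanning paths on point sets in general position.}
\label{tab:results}
\end{table}

\section{Spanning Paths}\label{sec:paths}

We call an angle \emph{small} if it is at most $\frac{2\pi}{3}$, and \emph{large} otherwise. A plane path is \emph{good} if all its angles are small, that is, if it is $\frac{4\pi}{3}$-open. We begin with two ways of extending good paths and a few facts about directions.

A path $\pth{p_1,\dots,p_k}$ on $k\ge2$ distinct points of $S$ is a \emph{prefix} for $S$ if all its angles are small and, for each $i<k$, the point $p_{i+1}$ is a vertex of $\CH(S\setminus\{p_1,\dots,p_i\})$ that is visible from $p_i$. The visibility condition holds automatically if $p_ip_{i+1}$ is an edge of $\CH(S\setminus\{p_1,\dots,p_{i-1}\})$.

\begin{obs}\label{obs:glue}
Let $\pth{p_1,\dots,p_k}$ be a prefix for $S$, and let $P$ be a good spanning path of $S\setminus\{p_1,\dots,p_{k-2}\}$ that starts with $\pth{p_{k-1},p_k}$. Then $p_1,\dots,p_{k-2}$ followed by $P$ is a good spanning path of $S$.
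\end{obs}

Indeed, all edges after $p_ip_{i+1}$ lie in $\CH(S\setminus\{p_1,\dots,p_i\})$, which this edge meets only in $p_{i+1}$. Moreover, every angle of the combined path is an angle of the prefix or of $P$.

\begin{obs}\label{obs:sharp}
Let $|R|\ge3$, let $yp$ be an edge of $\CH(R)$, and suppose that the interior angle of $\CH(R)$ at $p$ is small. If $P$ is a good spanning path of $R\setminus\{y\}$ that starts at $p$, then $y$ followed by $P$ is a good spanning path of $R$.
\end{obs}

Here the new edge meets $\CH(R\setminus\{y\})$ only in $p$, and the new angle is at most the interior angle at $p$.

For distinct points $x,y$ with $y$ at least as high as $x$, let $\dir(xy)\in[0,\pi]$ be the angle from the positive horizontal axis to the vector $y-x$. Let $x,y,z$ be non-collinear. Whenever the directions involved are defined, we have
\begin{equation}\label{eq:dir}
\angle xyz=\pi-|\dir(xy)-\dir(yz)|,\qquad \angle xzy=|\dir(xz)-\dir(yz)|.
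\end{equation}
Also, if $\dir(xy)$ and $\dir(yz)$ are defined, then $\dir(xz)$ lies strictly between them.

Now fix two points $a,b$ on the horizontal axis, with $a$ to the left of $b$. Let $\ell_a$ be the line through $a$ with direction $\frac{2\pi}{3}$, and let $\ell_b$ be the line through $b$ with direction $\frac{\pi}{3}$. They divide the closed upper half-plane into three regions: the set $W_-$ of points strictly left of $\ell_a$, the set $W_+$ of points strictly right of $\ell_b$, and the remaining set $W$ (shaded in Fig.~\ref{fig:both}, left). Note that $a,b\in W$. The following is immediate from the definitions.

\begin{obs}\label{obs:wedge}
Let $t$ lie above the horizontal axis.
\begin{itemize}
\item[(a)] The angle $\angle bat$ is small if and only if $t\notin W_-$. The angle $\angle abt$ is small if and only if $t\notin W_+$.
\item[(b)] Let $x\in W$, and let $t$ be at least as high as $x$. If $t\in W_-$, then $\dir(xt)>\frac{2\pi}{3}$. If $t\in W_+$, then $\dir(xt)<\frac{\pi}{3}$.
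\end{itemize}
\end{obs}

For a set $Q$ above the horizontal axis, call a non-vertical line \emph{separating} if $Q$ lies on or above it while $a$ and $b$ lie strictly below it.

\begin{lemma}\label{lem:edge}
Let $Q$ be a point set above the horizontal axis that meets $W_+$, and suppose that a lowest point of $Q$ lies in $W_-$. Then $\CH(Q)$ has an edge $xy$ on a separating line such that $x\in W_-$, $y\notin W_-$, and $0\le\dir(xy)<\frac{\pi}{3}$.
\end{lemma}

\begin{proof}
Let $g\in Q\cap W_+$. Follow the lower boundary of $\CH(Q)$ to the right, from the given lowest point to a point of maximum abscissa. All edges on this chain have non-negative slope. The chain ends at least as far to the right as $g$, and hence outside $W_-$. So it contains an edge $xy$ that leads from a point $x\in W_-$ to a point $y\notin W_-$.

This edge meets $\ell_a$ in a point $c\in W$. Both $a$ and $b$ are lower than $c$ and to the right of $c$, so they lie strictly below the line $xy$. Hence this line is separating. The point $g$ is to the right of $c$ and lies on or above the line. Therefore $g$ is at least as high as $c$, and $\dir(xy)\le\dir(cg)<\frac{\pi}{3}$ by Observation~\ref{obs:wedge}(b).
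\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n\ge2$ points in general position in the plane.
\begin{itemize}
\item[(1)] Every vertex $q$ of $\CH(S)$ is the first vertex of a $\frac{4\pi}{3}$-open spanning path of $S$ whose second vertex is a vertex of $\CH(S\setminus\{q\})$ visible from $q$.
\item[(2)] For every edge $ab$ of $\CH(S)$, some $\frac{4\pi}{3}$-open spanning path of $S$ starts with $\pth{a,b}$ or with $\pth{b,a}$.
\end{itemize}
\end{theorem}

Together with the upper bound from~\cite{AHH}, this gives the following.

\begin{corollary}
The openness of spanning paths is at least $\frac{4\pi}{3}$ and at most $\frac{3\pi}{2}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove both statements together by induction on $n$. They are trivial for $n=2$, and they hold for $n=3$ because a triangle has at most one large angle. Let $n\ge4$.

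\medskip
\noindent\textbf{Induction for (1):}
Let $R=S\setminus\{q\}$. Among the endpoints of the edges of $\CH(R)$ that are visible from $q$, let $p$ be one closest to $q$. Let $y$ and $z$ be the neighbors of $p$ on $\CH(R)$, named so that the edge $py$ is visible. Since $|qp|\le|qy|$, we have $\angle qyp<\frac{\pi}{2}$. Thus $\pth{q,y,p}$ is a prefix. If $pz$ is visible, then $\pth{q,z,p}$ is a prefix for the same reason.

\case{1.1}{A visible edge at $p$ forms a small angle with $pq$.}
We may assume that this edge is $py$. Then $\pth{q,p,y}$ is a prefix as well. Apply (2) to $R$ and the edge $py$. Whichever orientation the resulting path has, Observation~\ref{obs:glue} extends it to the required path.

\case{1.2}{Every visible edge at $p$ forms a large angle with $pq$.}
If $pz$ is visible, then $p$ lies inside the triangle $qyz$, and $\angle qpy+\angle ypz+\angle zpq=2\pi$. If $pz$ is not visible, then $\angle qpy+\angle ypz<\pi$. In both situations $\angle ypz$ is small. By (1) for $R\setminus\{y\}$ and Observation~\ref{obs:sharp}, the set $R$ has a good spanning path that starts with $\pth{y,p}$. We combine it with the prefix $\pth{q,y,p}$.

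\medskip
\noindent\textbf{Induction for (2):}
If the interior angle of $\CH(S)$ at $a$ or at $b$ is small, then (1) and Observation~\ref{obs:sharp} give the path. So assume that both are large. Place $a$ and $b$ on the horizontal axis, with $a$ to the left of $b$ and with $R=S\setminus\{a,b\}$ above the axis. By Observation~\ref{obs:wedge}(a), the set $R$ meets both $W_-$ and $W_+$.

Reflection in the perpendicular bisector of $ab$ exchanges $a$ with $b$ and $W_-$ with $W_+$, and it replaces each direction $\tau$ by $\pi-\tau$. All appeals to symmetry below refer to this reflection. Fix a lowest point $w$ of $R$.

\case{2.1}{$w\notin W$.}
By symmetry let $w\in W_-$. Take the edge $xy$ of $\CH(R)$ given by Lemma~\ref{lem:edge}. It is visible from both $a$ and $b$. The angles $\angle abx$ and $\angle bay$ are small by Observation~\ref{obs:wedge}(a). Moreover, $\dir(bx)>\frac{2\pi}{3}$, $\dir(ay)\le\frac{2\pi}{3}$, and $0\le\dir(xy)<\frac{\pi}{3}$. By~\eqref{eq:dir},
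\[
\angle bxy=\pi-\dir(bx)+\dir(xy)<\tfrac{2\pi}{3},\qquad
\angle ayx=|\dir(ay)-\dir(xy)|\le\tfrac{2\pi}{3}.
\]
Hence $\pth{a,b,x,y}$ and $\pth{b,a,y,x}$ are both prefixes, and we finish by applying (2) to $R$ and the edge $xy$.

\medskip
From now on $w\in W$, and so $|R|\ge3$. Being lowest, $w$ is a vertex of $\CH(R)$ that is visible from $a$ and $b$. By Observation~\ref{obs:wedge}(a), both $\pth{a,b,w}$ and $\pth{b,a,w}$ are prefixes. Let $u$ and $v$ be the neighbors of $w$ on $\CH(R)$, and put
\[
\alpha=\dir(aw),\qquad \beta=\dir(bw),\qquad \lambda=\dir(wu),\qquad \rho=\dir(wv),
\]
where $u$ and $v$ are named so that $\rho<\lambda$. Every $t\in R\setminus\{w\}$ satisfies $\rho\le\dir(wt)\le\lambda$. Since $R$ meets $W_-$ and $W_+$, Observation~\ref{obs:wedge} yields
\begin{equation}\label{eq:range}
\alpha<\beta,\qquad \alpha\le\tfrac{2\pi}{3},\qquad \beta\ge\tfrac{\pi}{3},\qquad \rho<\tfrac{\pi}{3},\qquad \lambda>\tfrac{2\pi}{3}.
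\end{equation}
By general position, $\rho\ne\alpha$ and $\lambda\ne\beta$.

\case{2.2}{$\rho<\alpha$ or $\lambda>\beta$.}
By symmetry let $\rho<\alpha$. Then the edge $wv$ is visible from $a$, and $\rho<\dir(av)<\alpha$. Both $\angle bav=\dir(av)$ and $\angle avw=\dir(av)-\rho$ are less than $\alpha$, and hence small. So $\pth{b,a,v,w}$ is a prefix.

\case{2.2.1}{$\beta-\rho\ge\frac{\pi}{3}$.}
The angle $\angle bwv=\pi-(\beta-\rho)$ is small, so $\pth{a,b,w,v}$ is a prefix too. We apply (2) to $R$ and the edge $wv$.

\case{2.2.2}{$\beta-\rho<\frac{\pi}{3}$ and $\lambda-\alpha\ge\frac{\pi}{3}$.}
By~\eqref{eq:range} we have $\beta<\rho+\frac{\pi}{3}<\frac{2\pi}{3}<\lambda$. The two conditions $\lambda>\beta$ and $\lambda-\alpha\ge\frac{\pi}{3}$ describe the mirror image of Case~2.2.1. Thus $\pth{a,b,u,w}$ and $\pth{b,a,w,u}$ are prefixes, and we apply (2) to $R$ and the edge $wu$.

\case{2.2.3}{$\beta-\rho<\frac{\pi}{3}$ and $\lambda-\alpha<\frac{\pi}{3}$.}
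Adding the two inequalities gives $\lambda-\rho<\frac{2\pi}{3}-(\beta-\alpha)<\frac{2\pi}{3}$. So the interior angle of $\CH(R)$ at $w$ is small. By (1) for $R\setminus\{v\}$ and Observation~\ref{obs:sharp}, the set $R$ has a good spanning path that starts with $\pth{v,w}$. We combine it with the prefix $\pth{b,a,v,w}$.

\case{2.3}{$\alpha<\rho$ and $\lambda<\beta$.}
Let $Q=R\setminus\{w\}$. By~\eqref{eq:range} we now have $\alpha<\frac{\pi}{3}$ and $\beta>\frac{2\pi}{3}$. Every $t\in Q$ satisfies $\alpha<\dir(wt)<\beta$. Hence $w$ lies in the interior of the triangle $abt$, and
\begin{equation}\label{eq:atw}
\angle awt=\pi-(\dir(wt)-\alpha),\qquad \angle bwt=\pi-(\beta-\dir(wt)).
\end{equation}

\case{2.3.1}{$\beta-\alpha\ge\frac{2\pi}{3}$.}
By (1), the set $R$ has a good spanning path $\pth{w,s,\dots}$ with $s$ visible from $w$. By~\eqref{eq:atw}, $\angle aws+\angle bws=2\pi-(\beta-\alpha)\le\frac{4\pi}{3}$. So one of $\pth{b,a,w,s}$ and $\pth{a,b,w,s}$ is a prefix, and Observation~\ref{obs:glue} applies.

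\case{2.3.2}{$\beta-\alpha<\frac{2\pi}{3}$.}
Like $R$, the set $Q$ meets both $W_-$ and $W_+$. If a lowest point of $Q$ lies in $W$, then the horizontal line through it is separating for $Q$. Otherwise, by symmetry, we may apply Lemma~\ref{lem:edge} to $Q$. It gives a separating line through a point of $Q\cap W_-$ and a point of $Q\cap(W\cup W_+)$. Hence one of the following two cases occurs.

\case{2.3.2.1}{A separating line contains points $x\in Q\cap W_-$ and $y\in Q\cap W_+$.}
Then $xy$ is an edge of $\CH(Q)$. It is visible from $w$, because $w$ lies inside the triangle $abx$ and therefore strictly below the line. Observation~\ref{obs:wedge}(b) gives $\dir(wx)>\frac{2\pi}{3}$ and $\dir(wy)<\frac{\pi}{3}$. As $\alpha<\frac{\pi}{3}$ and $\beta>\frac{2\pi}{3}$, the angles $\angle awx$ and $\angle bwy$ are small by~\eqref{eq:atw}. Also $\angle xwy>\frac{\pi}{3}$, so the other two angles of the triangle $xwy$ are small. Thus $\pth{b,a,w,x,y}$ and $\pth{a,b,w,y,x}$ are prefixes, and we apply (2) to $Q$ and the edge $xy$.

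\case{2.3.2.2}{A separating line contains a point $r\in Q\cap W$ (see Fig.~\ref{fig:both}, left).}
Apart from $r$, the closed triangle $\Delta=abr$ lies strictly below this line. By general position, $r$ is a vertex of $\CH(Q)$. Consequently $\Delta$ is disjoint from $\CH(Q\setminus\{r\})$.

Apply (1) to $R\setminus\{r\}$ and its hull vertex $w$, and let $P=\pth{w,s,\dots}$ be the resulting good path. By symmetry we may assume that $\dir(ws)<\dir(wr)$. We claim that
\[
\pth{b,a,r,w,s,\dots},
\]
that is, $b,a,r$ followed by $P$, is good. (If $\dir(ws)>\dir(wr)$, the path begins with $a,b,r$ instead.)

The angle $\angle bar$ is small because $r\in W$. The directions $\dir(ar)$, $\dir(wr)$, and $\dir(ws)$ all lie between $\alpha$ and $\beta$. So the angles
\[
\angle arw=\dir(wr)-\dir(ar)\qquad\text{and}\qquad \angle rws=\dir(wr)-\dir(ws)
\]
are less than $\beta-\alpha$, and hence small.

It remains to check planarity. The edges $ba$, $ar$, and $rw$ lie in $\Delta$, and they form a plane path because $w$ is interior to $\Delta$. All edges of $P$ other than $ws$ lie in $\CH(Q\setminus\{r\})$, so they avoid $\Delta$. The edge $ws$ lies above the horizontal axis and therefore misses $ba$. It meets $rw$ only in $w$. Finally, $\alpha<\dir(wr)$ and $\dir(ws)<\dir(wr)$ mean that $a$ lies strictly left, and $s$ strictly right, of the line directed from $w$ to $r$. So $ws$ misses $ar$ as well.
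\end{proof}

Each case of the proof makes a single recursive call on a smaller set. If the points are sorted once at the beginning, the convex hulls needed in one step can be computed in linear time. The path can therefore be found in $O(n^2)$ time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.62]
\fill[black!8] (-1,0)--(1,0)--(4.29,5.7)--(-4.29,5.7)--cycle;
\draw[dashed] (-1,0)--(-4.29,5.7) (1,0)--(4.29,5.7);
\draw[gray] (-4.2,5)--(0,2.6)--(4.2,5)--cycle;
\draw[very thick] (1,0)--(-1,0)--(0,2.6)--(0,.8)--(1.2,3.6);
\foreach \p in {(-1,0),(1,0),(0,.8),(0,2.6),(1.2,3.6),(-4.2,5),(4.2,5)} \fill \p circle (3pt);
\node[below] at (-1,0) {$a$}; \node[below] at (1,0) {$b$};
\node[right] at (0,.7) {$w$}; \node[above] at (0,2.6) {$r$};
\node[above] at (1.2,3.6) {$s$};
\node[left] at (-4.2,5) {$u$}; \node[right] at (4.2,5) {$v$};
\node at (-3.2,1.4) {$W_-$}; \node at (3.2,1.4) {$W_+$};
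\node at (-1.2,4.3) {$\CH(Q)$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.47]
\draw[gray] (1,0)--(4.76,6.51)--(2,7.2)--(-2,7.2)--(-4.76,6.51)--(-1,0);
\draw[dashed] (-1,0)--(0,.84)--(4.76,6.51) (1,0)--(0,.84)--(-4.76,6.51) (-1,0)--(0,-.84)--(1,0);
\draw[very thick] (-1,0)--(1,0);
\foreach \p in {(-1,0),(1,0),(0,.84),(0,-.84),(4.76,6.51),(-4.76,6.51),(2,7.2),(-2,7.2)} \fill \p circle (4pt);
\node[left] at (-1,0) {$a$}; \node[right] at (1,0) {$b$};
\node[above] at (0,1) {$w$}; \node[below] at (0,-.84) {$q$};
\node[left] at (-4.76,6.51) {$u$}; \node[right] at (4.76,6.51) {$v$};
\end{tikzpicture}
\caption{The beginning of the path in Case~2.3.2.2 (left), and the point set of Theorem~\ref{thm:tight} (right).}
\label{fig:both}
\end{figure}

\subsection{The Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:tight}
Both parts of Theorem~\ref{thm:main} are best possible. For every $\varepsilon>0$, replacing $\frac{4\pi}{3}$ by $\frac{4\pi}{3}+\varepsilon$ makes part~(2) false for every $n\ge5$ and part~(1) false for every $n\ge6$.
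\end{theorem}

\begin{proof}
Choose $0<\eta<\min\{\frac{\varepsilon}{4},\frac{\pi}{12}\}$. It suffices to force an angle of at least $\frac{2\pi}{3}-4\eta$.

Let $a=(-1,0)$, $b=(1,0)$, $w=(0,h)$, and $q=(0,-h)$, where $h=\tan(\frac{\pi}{3}-2\eta)$. Let $v$ be the point with $\dir(wv)=\frac{\pi}{3}-\eta$ and $\dir(bv)=\frac{\pi}{3}$, and let $u$ be its mirror image in the vertical axis (see Fig.~\ref{fig:both}, right). Since
\[
\dir(aw)=\dir(qb)=\tfrac{\pi}{3}-2\eta<\dir(wv)<\dir(bv),
\]
the pentagon $qbvua$ is convex and $w$ lies inside the triangle $abv$. By symmetry, $w$ also lies inside the triangle $abu$.

Let $T$ consist of $u$, $v$, and any number of further points on a flat concave arc from $u$ to $v$ just above the segment $uv$. Choose them so that general position is preserved and $T\cup\{a,q,b\}$ is in convex position. Then
\begin{equation}\label{eq:cone}
\tfrac{\pi}{3}-\eta\le\dir(wt)\le\tfrac{2\pi}{3}+\eta\qquad\text{for all }t\in T.
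\end{equation}

For part~(2), let $S=T\cup\{a,b,w\}$. Consider a plane spanning path of $S$ that starts with $\pth{a,b}$. The argument for $\pth{b,a}$ is symmetric. There are three possibilities for the third vertex.
\begin{itemize}
\item It is $v$. Then the path has the angle $\angle abv=\frac{2\pi}{3}$.
\item It is some $t\in T\setminus\{v\}$. Then $bt$ is a diagonal of $\CH(S)$ with the unvisited point $v$ on one side. On the other side lies the unvisited point $w$ if $t=u$, and the unvisited point $u$ otherwise. The rest of the path would have to cross $bt$, so this possibility does not occur.
\item It is $w$. Then the fourth vertex is some $t\in T$. Since $\dir(bw)=\frac{2\pi}{3}+2\eta$, we obtain $\angle bwt\ge\frac{2\pi}{3}-3\eta$ from~\eqref{eq:dir} and~\eqref{eq:cone}.
\end{itemize}

For part~(1), take the set $S\cup\{q\}$. The only vertices of $\CH(S)$ visible from $q$ are $a$ and $b$, so by symmetry we consider a plane spanning path that starts with $\pth{q,a}$. If its third vertex is $b$, the argument for part~(2) applies to the path from $a$ onwards. Otherwise the third vertex is some $t\in T\cup\{w\}$. Then $\frac{\pi}{3}-2\eta\le\dir(at)\le\frac{2\pi}{3}$ and $\dir(qa)=\frac{2\pi}{3}+2\eta$, and~\eqref{eq:dir} gives $\angle qat\ge\frac{2\pi}{3}-4\eta$.
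\end{proof}

The visibility requirement is needed in this example. For $T=\{u,v\}$ and sufficiently small $\eta$, the path $\pth{q,w,a,u,b,v}$, whose first edge enters $\CH(S)$, is $\frac{3\pi}{2}$-open.

\section{Conclusion and open problems}

We have raised the lower bound on the openness of spanning paths from $\frac{5\pi}{4}$ to $\frac{4\pi}{3}$, and we have shown that $\frac{4\pi}{3}$ is the exact value when the first edge is a prescribed edge of the convex hull. We have neither proved nor disproved the conjecture of~\cite{AHH} that $\frac{3\pi}{2}$ can be achieved when no start is prescribed.

By Theorem~\ref{thm:tight}, any further improvement needs an induction hypothesis different from both parts of Theorem~\ref{thm:main}. In particular, it cannot be obtained by starting at an arbitrary hull vertex and always moving to a visible vertex of the hull of the unvisited points. One natural candidate is part~(1) without the visibility requirement: is every hull vertex the endpoint of a $\frac{3\pi}{2}$-open spanning path? For points in convex position the answer is yes~\cite{AHH}.

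\end{document}
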